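\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\eps}{\varepsilon}

\title{Scaling positive random matrices: optimal concentration of the scaling factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how far the factors that scale a random $M\times N$ matrix to prescribed row and column sums can be from the factors that scale its mean. We work in Landa's model, where the entries lie in $[a,b]$ and are independent within each row and each column. We prove a concentration inequality and a matching lower bound. At failure probabilities of order $1/(M+N)$ or less, they determine the worst-case error up to an absolute constant, for all dimensions, prescribed sums and ranges of the entries. The smallest prescribed sums turn out to play no role. For doubly-stochastic scaling the error is at most of order $(b/a)\sqrt{\log N/N}$, and the linear dependence on $b/a$ is optimal; Landa's inequality has $(b/a)^{11/2}$. For independent entries we also allow zeros and unbounded values, and we remove the logarithmic factor from the operator norm bound for the scaled matrix.
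\end{abstract}

\section{Introduction}
Let $A\in\mathbb{R}^{M\times N}$ be nonnegative, and let $\mathbf r\in\mathbb{R}^M$ and $\mathbf c\in\mathbb{R}^N$ be positive vectors with the same sum $s$. We write $\bp=\mathbf r/s$ and $\bq=\mathbf c/s$, and $D(\mathbf x)$ for the diagonal matrix with diagonal $\mathbf x$.

\begin{defn}[Scaling factors]
Positive vectors $(\mathbf x,\mathbf y)$ are \emph{scaling factors} of $A$ if $P=D(\mathbf x)AD(\mathbf y)$ has row sums $\mathbf r$ and column sums $\mathbf c$.
\end{defn}

By Sinkhorn's theorem~\cite{sinkhorn}, every positive matrix has scaling factors, and they are unique up to the change $(\mathbf x,\mathbf y)\mapsto(t\mathbf x,t^{-1}\mathbf y)$, $t>0$. In applications one usually scales a noisy observation $\tA$ of $A=\EE[\tA]$, and would like to know the effect of the noise. Landa~\cite{landa} studied this question for the following model.

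\begin{defn}[The model]
Let $a>0$ and $0<d\le b-a$. The class $\mathcal M(a,b,d)$ consists of the random matrices $\tA$ such that each entry lies a.s.\ in a deterministic subinterval of $[a,b]$ of length at most $d$, the entries of any one row are independent, and the entries of any one column are independent.
\end{defn}

Put $C_p=\sqrt2\,bd/a^2$ and $C_e=1+2(b/a)^{7/2}$. The main theorem of~\cite{landa} (Theorem~3 there) says that for $\delta\in(0,1]$, with probability at least
\begin{equation}\label{eq:landaprob}
1-2M\exp\Big(-\frac{\delta^2}{C_p^2\|\bq\|_2^2}\Big)-2N\exp\Big(-\frac{\delta^2}{C_p^2\|\bp\|_2^2}\Big),
\end{equation}
suitably normalized scaling factors of $\tA$ and $A$ satisfy
\begin{equation}\label{eq:landa}
\frac{|\widetilde x_i-x_i|}{x_i}\le\frac{C_e\,\delta}{M\min_l p_l},\qquad
\frac{|\widetilde y_j-y_j|}{y_j}\le\frac{C_e\,\delta}{N\min_l q_l}\qquad\text{for all }i,j.
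\end{equation}
For doubly-stochastic scaling with $d=b-a\ge a$, this is an error of order $(b/a)^{11/2}\sqrt{\log N/N}$.

The classical estimates in Hilbert's projective metric~\cite{franklin} can be used to remove the denominators in~\eqref{eq:landa}, but they still lose a factor of order $b/a$, which leaves $(b/a)^3$ in the doubly-stochastic case. Landa, Zhang and Kluger~\cite{biwhitening} treated Poisson matrices whose means are comparable and bounded away from zero. The closest recent work is that of Duan, Lyu and Powell~\cite{dlp}, who allow independent sub-exponential entries that may vanish. They assume that all $Mp_i$ and $Nq_j$ lie in some interval $[\delta_0,1/\delta_0]$. Their constants involve the factor $\delta_0^{-3}e^{10K}$, where $e^K$ can be of order $b/a$, and their stability theorem needs every two rows to be positive in a common column.

In this work we find the optimal form of Landa's inequality under its original hypotheses. Theorem~\ref{thm:main} gives the upper bound and Theorem~\ref{thm:lower} the matching lower bound. Theorem~\ref{thm:zeros} covers independent sub-exponential entries, with no lower bound on the prescribed sums and no requirement that rows overlap. Theorem~\ref{thm:op} removes the logarithm from the operator norm bound of~\cite{landa}, as the simulations in that paper suggested should be possible. Section~\ref{sec:examples} contains examples, and Section~\ref{sec:proofs} the proofs.

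\section{Main results}
Throughout, $C$ denotes a positive absolute constant that may change from line to line. We measure the error by
\[
\cE=\cE(\tA,A)=\min_{t>0}\ \max\Big\{\max_i\Big|\log\frac{t\widetilde x_i}{x_i}\Big|,\ \max_j\Big|\log\frac{t^{-1}\widetilde y_j}{y_j}\Big|\Big\}.
\]
This quantity does not depend on the choice of scaling factors, it is symmetric in the two matrices, and it satisfies the triangle inequality. For the minimizing $t$, all the relative errors in~\eqref{eq:landa} are at most $e^{\cE}-1$.

\subsection{Concentration of the scaling factors}
Arrange the entries of $\bq$ in nonincreasing order and let $Q_j=q_1+\dots+q_j$, with $Q_0=0$ and $Q_j=1$ for $j\ge N$. Define
\[
\ell(t)=\log\Big(1+\frac da\min\Big\{1,\frac ba\,t\Big\}\Big),\qquad w_j=w_j(\bq)=\ell(Q_j)-\ell(Q_{j-1}).
\]
Since $\ell$ is concave and nondecreasing, the weights $w_j$ are nonnegative and nonincreasing. For such a sequence and an integer $k\ge1$, set
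\[
K_k(w)=\sum_{j\le k}w_j+\sqrt k\,\Big(\sum_{j>k}w_j^2\Big)^{1/2},\qquad \Psi_k(\bq)=K_k(w(\bq)).
\]
We define $\Psi_k(\bp)$ in the same way. The functional $K_k$ is the one that governs the tails of the random sum $\sum_j\pm w_j$; see~\cite{ms}.

\begin{thm}[Concentration of scaling factors]\label{thm:main}
Let $\tA\in\mathcal M(a,b,d)$. For all integers $k,m\ge1$,
\[
\Pr\big\{\cE>C\big(\Psi_k(\bq)+\Psi_m(\bp)\big)\big\}\le4Me^{-k}+4Ne^{-m}.
\]
\end{thm}

Two simple estimates of $\Psi_k$ show how this compares with~\eqref{eq:landa}.

\begin{cor}\label{cor:simple}
We have
\begin{equation}\label{eq:simple}
\Psi_k(\bq)\le\sqrt{2k}\,\min\Big\{\frac{bd}{a^2}\|\bq\|_2,\ \frac da\sqrt{\frac{b\,\|\bq\|_\infty}{a+d}}\Big\}\le\frac{b-a}{a}\sqrt{2k\|\bq\|_\infty}.
\end{equation}
Moreover, for every $\delta>0$, we have $\cE\le C\delta$ with probability at least~\eqref{eq:landaprob}.
\end{cor}

Thus the coefficients of $\delta$ in~\eqref{eq:landa} can be replaced by an absolute constant. The first inequality in~\eqref{eq:simple} often gives a further gain.

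The proof keeps the two steps of~\cite{landa}, namely concentration of the row and column sums followed by a deterministic stability estimate. Like the stability lemma there, it examines an extremal row, an idea that goes back to~\cite{sinkhorn}. The difference is that the two steps are fitted to each other. The deviation of a row sum is bounded by a weighted sum of the same row (Lemma~\ref{lem:rows}), and a barrier term in the maximum principle absorbs this weighted sum at no cost in $b/a$ (Lemma~\ref{lem:stability}).

\subsection{Optimality}
Let $\lambda=b(a+d)/a^2$.

\begin{thm}[Lower bound]\label{thm:lower}
For all $M,N,\mathbf r,\mathbf c,a,b,d$ and $k\ge1$, there is a matrix $\tA\in\mathcal M(a,b,d)$ with independent entries such that
\[
\Pr\{\cE\ge\Psi_k(\bq)/C\}\ge C^{-1}\min\big\{1,\ e^{-k}\max\{1,M/\lambda\}\big\}.
\]
The same statement holds with $(\bp,N)$ in place of $(\bq,M)$.
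\end{thm}

Let $\cE^*(\nu)$ be the least number such that $\Pr\{\cE>\cE^*(\nu)\}\le\nu$ for all $\tA\in\mathcal M(a,b,d)$.

\begin{cor}[The worst-case error]\label{cor:exact}
If $0<\nu\le1/(C(M+N))$ and $k=\lceil\log(1/\nu)\rceil$, then
\[
C^{-1}\big(\Psi_k(\bp)+\Psi_k(\bq)\big)\le\cE^*(\nu)\le C\big(\Psi_k(\bp)+\Psi_k(\bq)\big).
\]
\end{cor}

The error is not required to be small here, and the corollary remains true if $\cE^*$ is defined using only matrices with independent entries. For larger $\nu\le1/C$, the two theorems still match when $\min\{M,N\}\ge\lambda^2$. In the remaining range they may differ by a factor of order $\sqrt{\log(M+N)}$, and we do not determine the exact order there in general. For doubly-stochastic scaling we do obtain the exact threshold for convergence.

\begin{cor}[Doubly-stochastic scaling]\label{cor:ds}
Let $M=N\ge4$, $r_i=c_j=1$ and $b\ge2a$. Every $\tA\in\mathcal M(a,b,b-a)$ satisfies $\cE\le C(b/a)\sqrt{\log N/N}$ with probability at least $1-1/N$. Some matrix in this class, with independent entries, satisfies $\cE\ge C^{-1}\min\{1,(b/a)\sqrt{\log N/N}\}$ with probability at least $1/C$. Hence $\cE\to0$ in probability, uniformly over the class, if and only if $b/a=o(\sqrt{N/\log N})$.
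\end{cor}

\subsection{Zero and unbounded entries}
Suppose now that $\tA$ is only nonnegative, and that for some $\sigma>0$ and all $i,j$,
\begin{equation}\label{eq:mgf}
\log\EE\, e^{\mu(\tA_{i,j}-A_{i,j})}\le\sigma\mu^2A_{i,j}\qquad\text{for }|\mu|\le1/\sigma.
\end{equation}
This holds with $\sigma=1$ for Poisson entries. It holds with $\sigma=d$ for a nonnegative entry confined to an interval of length $d$, because the variance is at most $dA_{i,j}$ and $e^z\le1+z+z^2$ for $|z|\le1$. Any sub-exponential entries with positive means satisfy it for some $\sigma$.

\begin{thm}[Independent nonnegative entries]\label{thm:zeros}
Let $\tA$ have independent nonnegative entries that satisfy~\eqref{eq:mgf} and $0<a\le A_{i,j}\le b$. Let $k\ge1$, and suppose that
\[
\eta:=\frac1a\sqrt{\sigma\,b\,k\,\max\{\|\bp\|_\infty,\|\bq\|_\infty\}}\le\frac1C.
\]
Then, with probability at least $1-14MNe^{-k}$, the matrix $\tA$ has scaling factors, they are unique up to a scalar, and $\cE\le C\eta$.
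\end{thm}

Independence within rows and columns is not enough here. If $\tA_{i,j}=1+\omega_i\omega_j'$ with independent uniform signs, then $\tA$ has a doubly-stochastic scaling only if $\sum_i\omega_i=\sum_j\omega'_j$, which has probability $O(N^{-1/2})$. The proof of Theorem~\ref{thm:zeros} adds a leave-one-out argument, in the spirit of those used for ranking from pairwise comparisons~\cite{cfmw}.

\subsection{Concentration of the scaled matrix in operator norm}
Let $\tP$ be the scaled version of $\tA$.

\begin{thm}[Operator norm]\label{thm:op}
If the entries of $\tA$ are independent and lie in $[a,b]$, then
\[
\frac{\EE\|\tP-P\|_2}{\|P\|_2}\le C_{b/a}\Big(\frac{\|\mathbf r\|_\infty}{\|\mathbf r\|_2}+\frac{\|\mathbf c\|_\infty}{\|\mathbf c\|_2}\Big),
\]
where $C_{b/a}$ depends only on $b/a$. If also $\mathbf r$ and $\mathbf c$ are constant vectors, $M,N\ge2$, and every entry has variance at least $v_0a^2>0$, then the left-hand side is at least $\min\{M,N\}^{-1/2}$ times a positive constant depending only on $b/a$ and $v_0$.
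\end{thm}

\section{Examples}\label{sec:examples}
In the first two examples $M=N$, the parameters $a,b,d$ are fixed, and $\nu=N^{-2}$. The right-hand sides of~\eqref{eq:landa} tend to infinity in both.

If $r_i=c_i=i$, then $\cE^*(\nu)$ is of order $\sqrt{\log N/N}$. If $r_i=c_i=1/i$, then $\cE^*(\nu)$ is of order $\log\log N/\log N$. In the second case the sub-Gaussian estimate~\eqref{eq:simple} would only give $1/\sqrt{\log N}$, so the full functional $\Psi_k$ is needed.

For doubly-stochastic scaling of a matrix of independent Bernoulli$(\pi)$ entries, Theorem~\ref{thm:zeros} gives $\cE\le C\sqrt{\log N/(\pi N)}$ with high probability once $\pi N\ge C\log N$. This range is optimal up to the constant, since zero rows appear when $\pi N\le\frac12\log N$.

Finally, consider the simulations of~\cite{landa} with constant sums. By Theorem~\ref{thm:op}, the expected relative error in operator norm is of order exactly $N^{-1/2}$ when $M=N$, and exactly $N^{-1/4}$ when $M=10\sqrt N$. So the factor $\sqrt{\log N}$ can indeed be removed, while the further logarithmic gain suggested there for the second case does not occur.

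\section{Proofs}\label{sec:proofs}

\subsection{Notation and elementary estimates}
Rescaling the matrices and the prescribed sums, we assume that $a=s=1$. We also order the rows and columns so that $\bp$ and $\bq$ are nonincreasing. Let
\[
u=\mathbf x/\|\mathbf x\|_1,\qquad v=\mathbf y/\|\mathbf y\|_1,\qquad \alpha=Av,\qquad\beta=A^Tu,\qquad\gamma=u^TAv.
\]
The numbers $\alpha_i,\beta_j,\gamma$ lie in $[1,b]$, and $P_{i,j}=u_iA_{i,j}v_j/\gamma$. Therefore
\begin{equation}\label{eq:uv}
u_i\alpha_i=\gamma p_i\le bp_i,\qquad v_j\beta_j=\gamma q_j\le bq_j.
\end{equation}
Put $Z=\tA-A$, $\xi=Zv$ and $\zeta=Z^Tu$. We write $\|f\|_u^2=\sum_iu_if_i^2$ and $u(I)=\sum_{i\in I}u_i$, and similarly for other weights.

Let $\theta=d/(1+d)$, so that $bd=\theta\lambda$. We have $\ell'(t)=bd/(1+bdt)$ for $t<1/b$, and $\ell'(t)=0$ for $t>1/b$. Hence
\begin{equation}\label{eq:ell}
\ell'(t)\le\min\Big\{bd,\frac\theta t\Big\},\qquad \ell'\ge\frac{bd}2\text{ on }(0,1/\lambda),\qquad\ell(1/\lambda)\ge\frac\theta2,\qquad\int_0^1(\ell')^2=bd\theta.
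\end{equation}
By Cauchy--Schwarz, $w_j^2\le q_j\int_{Q_{j-1}}^{Q_j}(\ell')^2$. Since $q_j\le Q_k/k$ for $j>k$, it follows that
\begin{equation}\label{eq:tail}
k\sum_{j>k}w_j^2\le Q_k\int_{Q_k}^1(\ell')^2\le\min\big\{\theta^2,\ e^{\ell(Q_k)}-1\big\}.
\end{equation}
For the last bound, the integral vanishes if $bQ_k\ge1$, and is at most $bd$ otherwise.

For any nonnegative nonincreasing sequence $w$,
\begin{equation}\label{eq:dual}
\tfrac12K_k(w)\le\max\{\langle w,z\rangle:\ 0\le z_j\le1,\ \|z\|_2^2\le k\}\le K_k(w).
\end{equation}
The upper bound is Cauchy--Schwarz. For the lower bound, the indicator of $[k]$ attains the first term of $K_k$. Let $h=(\sum_{j>k}w_j^2)^{1/2}$. If $0<\sqrt k\,w_{k+1}\le h$, then $z_j=\sqrt k\,w_j/h$ for $j>k$ attains the second term. Otherwise the second term is at most $kw_{k+1}$, and hence at most the first. From~\eqref{eq:dual} we get, for $k'\ge k$,
\begin{equation}\label{eq:K}
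K_k(w)\ge\sqrt{k/k'}\sum_{j\le k'}w_j,\qquad \tfrac12K_k(w)\le K_{k'}(w)\le2\sqrt{k'/k}\,K_k(w).
\end{equation}

Finally, $n$ denotes the first index with $Q_n\ge1/\lambda$. If $n\ge2$, then
\begin{equation}\label{eq:n}
q_n\le\frac{Q_{n-1}}{n-1}\le\frac2{\lambda n},\qquad Q_n\le2Q_{n-1}\le\frac2\lambda.
\end{equation}

\subsection{Lemmas supporting the proof of Theorem~\ref{thm:main}}

\begin{lem}[Self-normalized row sums]\label{lem:rows}
Suppose that the entries of row $i$ are independent, nonnegative, and satisfy~\eqref{eq:mgf}. Let $J\subset[N]$ and $\eta\in(0,1/4]$ satisfy $\sigma bkq_j\le\eta^2$ for all $j\in J$. Then, with probability at least $1-2e^{-k}$,
\[
\Big|\sum_{j\in J}v_jZ_{i,j}\Big|\le4\eta\Big(1+\sum_{j=1}^N\frac{v_j\tA_{i,j}}{\beta_j}\Big).
\]
\end{lem}
\begin{proof}
Let $\mu=k/\eta$. By~\eqref{eq:uv}, $\sigma\mu v_j\le\eta/\beta_j$ for $j\in J$. For either choice of sign, consider
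\[
X=\sum_{j\in J}v_j\Big(\pm Z_{i,j}-\frac{4\eta\tA_{i,j}}{\beta_j}\Big)=\sum_{j\in J}v_j\Big(\pm1-\frac{4\eta}{\beta_j}\Big)Z_{i,j}-4\eta\sum_{j\in J}\frac{v_jA_{i,j}}{\beta_j}.
\]
The coefficient of $Z_{i,j}$ in $\mu X$ has absolute value at most $2\mu v_j\le1/\sigma$. So~\eqref{eq:mgf} gives
\[
\log\EE e^{\mu X}\le\sum_{j\in J}4\mu v_jA_{i,j}\Big(\sigma\mu v_j-\frac\eta{\beta_j}\Big)\le0,
\]
and hence $\Pr\{X>\eta\}\le e^{-k}$.
\end{proof}

We look for scaling factors of $\tA$ of the form $\widetilde x_i=x_ie^{f_i}$, $\widetilde y_j=y_je^{-g_j}$. Let $\psi(z)=e^z-1$ for $|z|\le1/2$, and extend $\psi$ to a $C^1$ function that is affine on each side of this interval. Then $1/2\le\psi'\le2$. Consider the system
\begin{equation}\label{eq:system}
\sum_jv_j\tA_{i,j}\psi(f_i-g_j)=-\xi_i\quad(i\in[M]),\qquad\sum_iu_i\tA_{i,j}\psi(f_i-g_j)=-\zeta_j\quad(j\in[N]).
\end{equation}
With $e^z-1$ in place of $\psi$, these are exactly the scaling equations for $\tA$. Transposition corresponds to $(f,g)\mapsto(-g,-f)$. The solutions of~\eqref{eq:system} are the critical points of the convex function
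\begin{equation}\label{eq:convex}
\sum_{i,j}u_iv_j\Big(Z_{i,j}(f_i-g_j)+\tA_{i,j}\int_0^{f_i-g_j}\psi\Big).
\end{equation}
Call $\tA$ \emph{connected} if the bipartite graph of its positive entries is connected. In that case~\eqref{eq:convex} is strongly convex modulo the addition of a common constant to $f$ and $g$, so~\eqref{eq:system} has a unique solution up to that constant. Strict convexity of the analogous function for $e^z-1$ shows that scaling factors, when they exist, are unique up to a scalar.

We use two conditions. The first is
\begin{equation}\label{eq:A}
|\xi_i|\le\eps\Big(1+\sum_j\frac{v_j\tA_{i,j}}{\beta_j}\Big),\qquad|\zeta_j|\le\eps\Big(1+\sum_i\frac{u_i\tA_{i,j}}{\alpha_i}\Big)\qquad\text{for all }i,j.
\end{equation}
The second is that
\begin{equation}\label{eq:B}
\cD(f,g):=\sum_{i,j}u_iv_j\tA_{i,j}(f_i-g_j)^2\ge\tfrac12\big(\|f\|_u^2+\|g\|_v^2\big)\qquad\text{whenever }\sum_jv_jg_j=0.
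\end{equation}
Condition~\eqref{eq:B} implies that $\tA$ is connected. It holds whenever all entries of $\tA$ are at least $1/2$.

\begin{lem}[Stability]\label{lem:stability}
Let $A$ be any matrix with entries at least $1$. Let $\tA$ be a deterministic nonnegative matrix that satisfies~\eqref{eq:A} and~\eqref{eq:B} with $0<\eps\le10^{-3}$.
\begin{enumerate}
\item[(a)] The system~\eqref{eq:system} has a solution with $\|f\|_u,\|g\|_v\le26\eps$. After transposing if necessary, there is a row $i$ such that
\begin{equation}\label{eq:extremal}
R:=\max\{\|f\|_\infty,\|g\|_\infty\}\le|f_i|+4\eps,\qquad\sum_jv_j\tA_{i,j}|f_i-g_j|\le76\eps.
\end{equation}
If $R\le1/4$, then $\tA$ has scaling factors and $\cE\le R$.
\item[(b)] If all entries of $\tA$ are at least $1/2$, then $\cE\le200\eps$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\alpha_i,\beta_j\ge1$, condition~\eqref{eq:A} gives $(\tA v)_i\le\alpha_i+\eps(\alpha_i+(\tA v)_i)$. Arguing likewise for columns,
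\begin{equation}\label{eq:double}
(\tA v)_i\le2\alpha_i,\qquad(\tA^Tu)_j\le2\beta_j.
\end{equation}

\emph{Energy estimate.} Take the solution with $\sum_jv_jg_j=0$, and write $\cD=\cD(f,g)$. Multiplying the equations by $u_if_i$ and $-v_jg_j$ and summing gives
\begin{equation}\label{eq:energy}
\tfrac12\cD\le\sum_{i,j}u_iv_j\tA_{i,j}\psi(f_i-g_j)(f_i-g_j)=-\sum_iu_i\xi_if_i+\sum_jv_j\zeta_jg_j.
\end{equation}
By~\eqref{eq:A}, \eqref{eq:double} and Cauchy--Schwarz,
\[
\sum_iu_i|\xi_if_i|\le\eps\|f\|_u+\eps\sum_{i,j}\frac{u_iv_j\tA_{i,j}}{\beta_j}\big(|g_j|+|f_i-g_j|\big)\le\eps\big(\|f\|_u+2\|g\|_v+\sqrt{2\cD}\big),
\]
and a symmetric bound holds for the other sum. By~\eqref{eq:B}, $\|f\|_u+\|g\|_v\le2\sqrt{\cD}$. Hence $\cD/2\le9\eps\sqrt{\cD}$, and $\|f\|_u,\|g\|_v\le\sqrt{2\cD}\le26\eps$.

\emph{Maximum principle.} Consider the largest of the $M+N$ numbers $|f_i|+4\eps/\alpha_i$ and $|g_j|+4\eps/\beta_j$. After transposing if necessary, it belongs to a row $i$. This gives the first part of~\eqref{eq:extremal}. Choose $\omega=\pm1$ with $\omega f_i=|f_i|$. By maximality,
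\[
z_j:=\omega(f_i-g_j)+\frac{4\eps}{\alpha_i}\ge\frac{4\eps}{\beta_j}\qquad\text{for all }j.
\]
Write $\psi(f_i-g_j)=h_j(f_i-g_j)$ with $h_j\in[1/2,2]$, and let $S=\sum_jv_j\tA_{i,j}z_j$. Condition~\eqref{eq:A} gives $|\xi_i|\le\eps+S/4$. The $i$th equation and~\eqref{eq:double} then yield
\[
\frac S2\le\sum_jv_j\tA_{i,j}h_jz_j=-\omega\xi_i+\frac{4\eps}{\alpha_i}\sum_jv_j\tA_{i,j}h_j\le\eps+\frac S4+16\eps.
\]
So $S\le68\eps$. Since $|f_i-g_j|\le z_j+4\eps/\alpha_i$, the second part of~\eqref{eq:extremal} follows from~\eqref{eq:double}. If $R\le1/4$, all the arguments of $\psi$ lie in $[-1/2,1/2]$, so $(f,g)$ solves the scaling equations. This proves (a).

For (b), we have $|f_i|\le\sum_jv_j|f_i-g_j|+\|g\|_v\le178\eps$. Hence $R\le182\eps\le1/4$.
\end{proof}

If the entries of $A$ are at least $1$, adding $\eps\le10^{-3}$ to all of them gives a matrix that satisfies~\eqref{eq:A}. So Lemma~\ref{lem:stability}(b), rescaled, shows that adding a sufficiently small $\tau>0$ to a matrix with entries at least $t$ changes it by at most $200\tau/t$ in the distance $\cE$. Summing over small steps,
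\begin{equation}\label{eq:shift}
\cE\big(A+(T-1)\mathbf 1\mathbf 1^T,\,A\big)\le200\log T\qquad(T\ge1)
\end{equation}
for every matrix $A$ with entries at least $1$.

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:simple}}
Let $\Psi=\Psi_k(\bq)+\Psi_m(\bp)$ and $\eps_0=10^{-5}$.

\emph{The case $\Psi\le\eps_0$.} We claim that each row satisfies~\eqref{eq:A} with $\eps=18\Psi$, with probability at least $1-4e^{-k}$. The same argument applies to the columns, with $m$ in place of $k$. The union bound and Lemma~\ref{lem:stability}(b) then give $\cE\le3600\Psi$ with the stated probability.

If $n\le k$, then $\Psi\ge\ell(Q_n)\ge\theta/2$. So $\theta\le1/2$, and $|\xi_i|\le d\le2\theta\le4\Psi$ holds surely.

Let $n>k$. For $j<n$, \eqref{eq:uv} and~\eqref{eq:ell} give $dv_j\le bdq_j\le2w_j$. We bound the terms with $j\le k$ deterministically and apply Hoeffding's inequality to those with $k<j<n$. With probability at least $1-2e^{-k}$,
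\[
\Big|\sum_{j<n}v_jZ_{i,j}\Big|\le2\sum_{j\le k}w_j+\Big(2k\sum_{j>k}w_j^2\Big)^{1/2}\le2\Psi.
\]
For the remaining terms, note that~\eqref{eq:mgf} holds with $\sigma=d$, and also with $\sigma=d^2$ by Hoeffding's lemma. Take $\sigma=\min\{d,d^2\}\le2d\theta$. By~\eqref{eq:K} and~\eqref{eq:ell}, $\Psi\ge\sqrt{k/n}\,\theta/2$. Hence, by~\eqref{eq:n},
\[
\sigma bkq_j\le4\theta^2k/n\le16\Psi^2\qquad(j\ge n).
\]
Lemma~\ref{lem:rows} with $J=\{n,\dots,N\}$ and $\eta=4\Psi$ completes the proof of the claim.

\emph{The case $\Psi>\eps_0$.} Let $T=16e^{\Psi}/\eps_0^2$ and
\[
\tA^\#=\big(\tA+(T-1)\mathbf1\mathbf1^T\big)/T\in\mathcal M(1,b,d/T).
\]
Replacing $d$ by $d/T$ divides $e^{\ell}-1$ by $T$. By~\eqref{eq:tail}, each of the two functionals for the new parameters is therefore at most $e^\Psi/T+(e^\Psi/T)^{1/2}\le\eps_0/2$. So the first case applies to $\tA^\#$. Multiplying a matrix by a scalar and doing the same to its mean leaves $\cE$ unchanged. Applying~\eqref{eq:shift} to both $A$ and $\tA$, we obtain, with the stated probability,
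\[
\cE(\tA,A)\le400\log T+3600\eps_0\le C\Psi.
\]
This proves the theorem.

For the corollary, $K_k(w)\le\sqrt{2k}\,\|w\|_2$. By~\eqref{eq:ell}, $\|w\|_2\le bd\|\bq\|_2$ and $\|w\|_2^2\le\|\bq\|_\infty bd\theta$. Also $bd\theta\le(b-1)^2$, since $d\le b-1$. This gives~\eqref{eq:simple}. Next let $t=\delta^2/(C_p^2\|\bq\|_2^2)$. We may assume that $t\ge\log2$, as otherwise~\eqref{eq:landaprob} is negative. Then $k=\lceil t\rceil+1$ satisfies $k\le4t$, so $\Psi_k(\bq)\le2\delta$, while $4e^{-k}\le2e^{-t}$. Choose $m$ in the same way and apply the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:lower} and its corollaries}
Let $\omega_j$ and $\omega_{i,j}$ denote independent uniform signs. Montgomery-Smith~\cite{ms} proved that
\[
\Pr\Big\{\sum_j\omega_jw_j\ge C^{-1}\inf_{w=w'+w''}\big(\|w'\|_1+t\|w''\|_2\big)\Big\}\ge C^{-1}e^{-Ct^2}\qquad(t>0).
\]
Taking $t$ to be a small multiple of $\sqrt k$ and using~\eqref{eq:dual}, we get for nonnegative nonincreasing $w$
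\begin{equation}\label{eq:MS}
\Pr\Big\{\sum_j\omega_jw_j\ge K_k(w)/C\Big\}\ge e^{-k}/C.
\end{equation}
Also, row $i$ of $\tP$ and row $i$ of $P$ have the same sum, and $|\log(\widetilde x_i\widetilde y_j/(x_iy_j))|\le2\cE$. Hence
\begin{equation}\label{eq:rowlower}
2\cE\ge\big|\log\big((\tA v)_i/\alpha_i\big)\big|\qquad\text{for every }i.
\end{equation}

\emph{Reduction.} Let $I$ consist of the last $\max\{1,\lfloor M/(2\lambda)\rfloor\}$ rows, so that $|I|\ge\max\{1,M/\lambda\}/4$. We may assume that $p(I)\le Q_n$. Indeed, this inequality holds if $M\ge2\lambda$, and also if $p_M\le q_1$. In the remaining case, $M<2\lambda$ and $p_M>q_1$. Then the partial sums of $\bp$ dominate those of $\bq$, so the partial sums of $w(\bp)$ dominate those of $w(\bq)$. The maximum in~\eqref{eq:dual} is attained at a nonincreasing $z$, so summation by parts gives $\Psi_k(\bq)\le2\Psi_k(\bp)$. Since $q_N\le p_1$, the transposed problem satisfies our assumption. It gives $\cE\ge\Psi_k(\bp)/C$ with probability at least $e^{-k}/C$, which suffices because $M<2\lambda$.

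\emph{Construction.} Let $J$ consist of the first $\min\{N,\max\{k,n\}\}$ columns, and let $Q=q(J)\ge Q_n\ge p(I)$. Define
\[
\tA_{i,j}=\begin{cases}1+\frac d2(1-\omega_{i,j}),&i\in I,\ j\in J,\\ b,&i\notin I,\ j\notin J,\\ 1,&\text{otherwise.}\end{cases}
\]
Put $U=u(I)$ and $V=v(J)$. Then $\alpha_i=1+dV/2$ on $I$ and $\beta_j=1+dU/2$ on $J$. By~\eqref{eq:uv}, $v_j=Vq_j/Q$ on $J$, and
\[
\gamma p(I)=U(1+dV/2),\qquad\gamma Q=V(1+dU/2).
\]
Subtracting shows that $U\le V$. If $V\le1/2$, then $\gamma\ge b(1-U)(1-V)\ge b/4$, so $V(1+dV)\ge bQ/4$. Thus $V(1+dV)\ge\frac14\min\{1,bQ\}$ in all cases, and $(1+dV)^2\ge1+\frac d4\min\{1,bQ\}$. By concavity of the logarithm,
\[
\log(1+dV/2)\ge\ell(Q)/16\ge\theta/32.
\]
For $i\in I$ we have
\[
\frac{(\tA v)_i}{\alpha_i}=1-\tau S_i,\qquad S_i=\sum_{j\in J}\omega_{i,j}\frac{q_j}Q,\qquad\tau=1-\frac1{1+dV/2}\ge\frac\theta{64}.
\]

If $n\le k$, then $Q=Q_k$, and $S_i=1$ with probability at least $2^{-k}$. On that event, \eqref{eq:rowlower} gives $2\cE\ge\ell(Q_k)/16$. Moreover, $\Psi_k(\bq)\le\ell(Q_k)+\theta\le3\ell(Q_k)$ by~\eqref{eq:tail} and~\eqref{eq:ell}.

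If $n>k$, let $\bar q=(q_j/Q)_{j\le n}$. By~\eqref{eq:ell} and~\eqref{eq:n}, $w_j\le\theta\lambda q_j\le2\theta\bar q_j$ for $j\le n$. Using~\eqref{eq:tail} at the index $n$, and then~\eqref{eq:K},
\[
\Psi_k(\bq)\le2\theta K_k(\bar q)+\theta\sqrt{k/n}\le3\theta K_k(\bar q).
\]
By~\eqref{eq:MS}, $S_i\ge K_k(\bar q)/C$ with probability at least $e^{-k}/C$. On that event, $2\cE\ge\tau S_i\ge\Psi_k(\bq)/C$.

In both cases the events are independent over $i\in I$. At least one of them occurs with probability at least $C^{-1}\min\{1,|I|e^{-k}\}$. The statement for $\bp$ follows by transposition. \qed

\medskip
\emph{Proof of Corollary~\ref{cor:exact}.} Apply Theorem~\ref{thm:main} with both integers equal to $2k$, and Theorem~\ref{thm:lower} with the integer $\lceil k/2\rceil$. The resulting probabilities are at most $\nu$ and greater than $\nu$, respectively. By~\eqref{eq:K}, the functionals change only by absolute factors. \qed

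\medskip
\emph{Proof of Corollary~\ref{cor:ds}.} The upper bound follows from Theorem~\ref{thm:main} and~\eqref{eq:simple}. For the lower bound we may assume that $2\le b\le\sqrt N$, since the class grows with $b$. Let $h=\lfloor N/b^2\rfloor$, and let $I$ be a union of $\lfloor b/2\rfloor$ disjoint blocks of $h$ indices each. Then $N/(8b)\le|I|\le N/(2b)$. Set $\tA_{i,j}=1+\frac{b-1}2(1-\omega_{i,j})$ if $i$ and $j$ lie in the same block, $\tA_{i,j}=b$ if $i,j\notin I$, and $\tA_{i,j}=1$ otherwise.

By symmetry and uniqueness, $u=v$, and $v$ has a constant value $v_*$ on $I$. By~\eqref{eq:uv}, $v_*\le b/N$. It follows that $v(I)\le1/2$, that $\gamma\ge b/4$, and that $\alpha_i=1+(b-1)hv_*/2\le3/2$ on $I$. So~\eqref{eq:uv} also gives $v_*\ge b/(6N)$. For $i\in I$ we therefore have $(\tA v)_i/\alpha_i=1-\tau S_i$, where $S_i$ is a sum of $h$ signs and
\[
\tau=\frac{(b-1)v_*}{2\alpha_i}\ge\frac{b^2}{36N}\ge\frac1{72h}.
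\]
There are at least $\sqrt N/8$ independent sums $S_i$. By~\eqref{eq:MS} with $k=\lceil\frac12\log N\rceil$, one of them is at least $\min\{h,\sqrt{kh}\}/C$ with probability at least $1/C$. Now apply~\eqref{eq:rowlower} and $1/h\ge b^2/N$. \qed

\subsection{Proof of Theorem~\ref{thm:zeros}}
Let $L=\sigma k$, $\eps=4\eta$ and $B_{i,j}=\tA_{i,j}/A_{i,j}\le\tA_{i,j}$. We take $\eta$ smaller than a suitable absolute constant. By~\eqref{eq:uv},
\begin{equation}\label{eq:small}
Lu_i\le Lu_i\alpha_i\le\eta^2,\qquad Lv_j\le Lv_j\beta_j\le\eta^2.
\end{equation}

\subsubsection{The good event}
For each row $i$, let $(f',g')$ minimize~\eqref{eq:convex} with the terms of row $i$ omitted, normalized by $\sum_jv_jg'_j=0$. If the remaining matrix is not connected, put $g'=0$. Let $g^*$ be the smallest median of $g'$ under the weights $v$, and let
\[
J_i^-=\{j:g'_j\le g^*\},\qquad J_i^+=\{j:g'_j\ge g^*\}.
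\]
These sets are independent of row $i$, and each has $v$-weight at least $1/2$. We claim that, with probability at least $1-14MNe^{-k}$, the following statements hold together with their transposes:
\begin{enumerate}
\item[(i)] condition~\eqref{eq:A};
\item[(ii)] $|Z_{i,j}|\le2\max\{\sqrt{LA_{i,j}},L\}$ for all $i,j$;
\item[(iii)] $\sum_{j\in J}v_jB_{i,j}\ge v(J)-2\eta$ for all $i$ and all $J\in\{[N],J_i^-,J_i^+\}$;
\item[(iv)] the matrix $G_{i,j}=\sqrt{u_iv_j}\,(B_{i,j}-1)$ satisfies $\|G\|_2\le2\eta$.
\end{enumerate}
By Lemma~\ref{lem:rows}, (i) fails with probability at most $2(M+N)e^{-k}$. By Chernoff's bound with $\mu=\min\{\sqrt{k/(\sigma A_{i,j})},1/\sigma\}$, (ii) fails with probability at most $2MNe^{-k}$.

For the other two statements, \eqref{eq:mgf} gives $\log\EE e^{t(B_{i,j}-1)}\le\sigma t^2$ for $|t|\le1/\sigma$. Let $\mu=k/\eta$, so that $\sigma\mu u_i,\sigma\mu v_j\le\eta$. Then $\sum_j\sigma\mu^2v_j^2\le k$. Conditionally on the other rows, each inequality in (iii) therefore fails with probability at most $e^{k-2\mu\eta}=e^{-k}$.

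For (iv) we use the following bound for independent symmetric random matrices~\cite[Theorem~3.6]{tropp}:
\[
\Pr\Big\{\lambda_{\max}\Big(\sum X_l\Big)\ge t\Big\}\le e^{-\mu t}\operatorname{tr}\exp\Big(\sum\log\EE e^{\mu X_l}\Big).
\]
Apply it to $X_{i,j}=G_{i,j}(e_ie_{M+j}^T+e_{M+j}e_i^T)$, whose sum has largest eigenvalue $\|G\|_2$. The matrix in parentheses has eigenvalues $0$ and $\pm1$, so $\sum_{i,j}\log\EE e^{\mu X_{i,j}}\preceq\sigma\mu^2\operatorname{diag}(u,v)\preceq k\,\mathrm{Id}$. Hence (iv) fails with probability at most $(M+N)e^{-k}$. The total failure probability is at most $(2MN+6(M+N))e^{-k}$, which proves the claim.

We now work on this event. If $L\le1/16$, then (ii) gives $\tA_{i,j}\ge1/2$, and Lemma~\ref{lem:stability}(b) finishes the proof. So let $L>1/16$. Then (ii) gives
\begin{equation}\label{eq:entries}
B_{i,j}\le24L,\qquad Z_{i,j}^2\le4L(A_{i,j}+\tA_{i,j}).
\end{equation}
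Suppose that $\sum_jv_jg_j=0$. Expanding the square and using (iii) and (iv),
\[
\sum_{i,j}u_iv_jB_{i,j}(f_i-g_j)^2\ge(1-4\eta)\big(\|f\|_u^2+\|g\|_v^2\big).
\]
This proves~\eqref{eq:B}, and the transposed inequality holds as well. If we set $f_i=0$ for one index $i$, then row $i$ contributes at most $24Lu_i\|g\|_v^2\le24\eta^2\|g\|_v^2$ to the left-hand side. Therefore
\begin{equation}\label{eq:Bloo}
\sum_{l\ne i}\sum_ju_lv_j\tA_{l,j}(f_l-g_j)^2\ge\frac12\Big(\sum_{l\ne i}u_lf_l^2+\|g\|_v^2\Big)\qquad\text{whenever }\sum_jv_jg_j=0.
\end{equation}
In particular, $\tA$ remains connected when any one row is removed. The same is true for columns.

\subsubsection{Removing the extremal row}
Let $(f,g)$ and $i$ be given by Lemma~\ref{lem:stability}(a), and let $(f',g')$ be the minimizer with row $i$ omitted. Put $T=1000\eps$ and $\chi(z)=\max\{-T,\min\{T,z\}\}$. By continuity we can choose $\tau\in\mathbb R$ so that
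\[
\hat f_l=\chi(f_l-f'_l-\tau)\quad(l\ne i),\qquad\hat g_j=\chi(g_j-g'_j-\tau)
\]
satisfy $\sum_jv_j\hat g_j=0$. Let $\Gamma_{l,j}=\tA_{l,j}\big(\psi(f_l-g_j)-\psi(f'_l-g'_j)\big)$. Subtracting the two systems of equations gives
\[
\sum_jv_j\Gamma_{l,j}=0\quad(l\ne i),\qquad\sum_{l\ne i}u_l\Gamma_{l,j}=-u_i\big(Z_{i,j}+\tA_{i,j}\psi(f_i-g_j)\big).
\]
Since $\psi'\ge1/2$, and $\chi$ is nondecreasing and $1$-Lipschitz, we have $\Gamma_{l,j}(\hat f_l-\hat g_j)\ge\frac12\tA_{l,j}(\hat f_l-\hat g_j)^2$. By~\eqref{eq:Bloo},
\begin{align*}
\tfrac14\|\hat g\|_v^2\le\sum_{l\ne i}\sum_ju_lv_j\Gamma_{l,j}(\hat f_l-\hat g_j)&=u_i\sum_jv_j\hat g_j\big(Z_{i,j}+\tA_{i,j}\psi(f_i-g_j)\big)\\
&\le u_i\big(\sqrt{12L\alpha_i}\,\|\hat g\|_v+152\,\eps T\big).
\end{align*}
The last step uses~\eqref{eq:entries} and~\eqref{eq:double} for the first term, and~\eqref{eq:extremal} for the second. Hence $\|\hat g\|_v^2\le192Lu_i^2\alpha_i+1216u_i\eps T$. By~\eqref{eq:small}, this implies $L\|\hat g\|_v^2\le2\eta^2T^2$. So the set $H=\{j:|g_j-g'_j-\tau|\ge T\}$ satisfies
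\[
v(H)\le2\eta^2/L\le32\eta^2,\qquad\sum_{j\in H}v_jB_{i,j}\le48\eta^2.
\]

Consider first the weights $v_jB_{i,j}$. By (iii), each of $J_i^\pm$ has weight at least $1/2-2\eta$. By~\eqref{eq:extremal}, the set where $|f_i-g_j|>T$ has weight at most $0.076$. So each of $J_i^\pm$ contains an index $j\notin H$ with $|f_i-g_j|\le T$. These two indices show that $|f_i-g^*-\tau|\le2T$.

Next consider the weights $v_j$. Since $\|g\|_v\le26\eps$, each of $J_i^\pm$ contains an index $j\notin H$ with $|g_j|\le T$. These two indices show that $|g^*+\tau|\le2T$.

Altogether $|f_i|\le4T$, so $R\le4004\eps\le1/4$. Lemma~\ref{lem:stability}(a) completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:op}}
Here the constants implied by $\lesssim$ and $\asymp$ depend on $b$. By~\eqref{eq:uv}, $u_i\asymp p_i$, $v_j\asymp q_j$ and $P_{i,j}\asymp p_iq_j$. In the same way $\tP_{i,j}\asymp p_iq_j$. In particular, $\|P\|_2\gtrsim\|\bp\|_2\|\bq\|_2$.

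Write the scaling factors of $\tA$ as $(x_ie^{f_i})$ and $(y_je^{-g_j})$, with $\sum_jv_jg_j=0$. Then $e^{f_i-g_j}\asymp1$. So~\eqref{eq:system} holds with $\psi(f_i-g_j)$ replaced by $e^{f_i-g_j}-1=h_{i,j}(f_i-g_j)$, where $h_{i,j}\asymp1$. The identity in~\eqref{eq:energy} and the individual equations give
\[
\|f\|_u+\|g\|_v\lesssim\|\xi\|_u+\|\zeta\|_v,\qquad|f_i|\lesssim|\xi_i|+\|g\|_v,\qquad|g_j|\lesssim|\zeta_j|+\|f\|_u.
\]
Since $\EE\xi_i^2\lesssim\|\bq\|_2^2$ and $\EE\zeta_j^2\lesssim\|\bp\|_2^2$, we get $\EE(f_i-g_j)^2\lesssim\|\bp\|_2^2+\|\bq\|_2^2$ for all $i,j$. Now
\[
\tP-P=\gamma^{-1}D(u)ZD(v)+W,\qquad|W_{i,j}|\lesssim p_iq_j|f_i-g_j|.
\]
Using $\|\bp\|_2^2\le\|\bp\|_\infty$ and $\|\bq\|_2^2\le\|\bq\|_\infty$,
\[
\EE\|W\|_F\lesssim\|\bp\|_2\|\bq\|_2(\|\bp\|_2+\|\bq\|_2)\le\|\bp\|_\infty\|\bq\|_2+\|\bp\|_2\|\bq\|_\infty.
\]
The sub-Gaussian Chevet inequality~\cite[Theorem~8.7.1]{vershynin}, applied to two ellipsoids, says that a matrix $Z$ with independent centered entries bounded by $b$ satisfies
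\[
\EE\|D(u)ZD(v)\|_2\le Cb\,\big(\|u\|_\infty\|v\|_2+\|u\|_2\|v\|_\infty\big).
\]
Adding the two estimates and dividing by $\|P\|_2$ proves the upper bound.

For the lower bound, let the constants depend also on $v_0$. Take $\lfloor M/2\rfloor\lfloor N/2\rfloor$ disjoint $2\times2$ submatrices. For one of them, with rows $i,i'$ and columns $j,j'$, let
\[
X=\log\frac{\tA_{i,j}\tA_{i',j'}}{\tA_{i,j'}\tA_{i',j}}-\log\frac{A_{i,j}A_{i',j'}}{A_{i,j'}A_{i',j}}.
\]
This variable is bounded and has variance $\gtrsim1$, so $\EE|X|\gtrsim1$. Its value does not change if $\tA$ and $A$ are replaced by $\tP$ and $P$, whose entries are $\asymp1/(MN)$. So $|X|$ is at most a constant times $MN$ times the sum of the four corresponding entries of $|\tP-P|$. Summing over the submatrices,
\[
1\lesssim\EE\sum_{i,j}|\tP_{i,j}-P_{i,j}|\le\sqrt{MN\min\{M,N\}}\ \EE\|\tP-P\|_2.
\]
Since $\|P\|_2\asymp(MN)^{-1/2}$, the result follows. \qed

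\end{document}
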